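Claude

*Autonomous unpublished manuscript*

AN AHARONOV-BOHM EFFECT IN THE MOMENTS OF THE MOMENTUM

ABSTRACT:

An inaccessible magnetic flux is shown to give the kinetic momentum of an electron moments that no flux-free state, and no probability distribution at all, can have. The lowest order at which this happens is exactly six in the plane and exactly four in space. Both orders are reached for every flux that is not a multiple of $h/e$. A single solenoid produces the effect at some finite order whenever its flux is not a multiple of $h/2e$.

## INTRODUCTION

A magnetic flux can change the interference of electrons that never enter the field [1]. Dragoman and Bogdan [2] derived a counterpart of this effect in momentum space: a solenoid placed between two beams displaces the fringes of their momentum distribution. The displacement is a change of the modular momentum of Aharonov, Pendleton and Petersen [3]. Its gauge-invariant form and its timing are analyzed in Ref.4, and a phase space treatment is given in Ref.5.

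This signature has two limitations. A phase plate inserted in one beam produces the same fringes without any flux. Moreover, Semon and Taylor [6] proved that the displacement leaves every moment of the kinetic momentum unchanged. It is thus natural to ask whether finitely many moments can ever reveal a flux, with no reference pattern and no information about position.

There are indications that they might. Outside a flux line the components of the kinetic momentum commute as differential operators, but their exponentials do not [7]. Powers [8] related such behavior to a failure of positivity, in a theorem that assumes a strongly cyclic vector and gives no bound on the order. The closest result known to us is due to Di Ubaldo, Iliesiu, Lin and Yan [9]. On Nelson's two-sheeted surface, the analogue of half a flux quantum, they found a three-component wavefunction in which a positive semidefinite *matrix* of momentum polynomials has a negative expectation value. That test involves an internal index as well as the momentum. Nonnegative polynomials that are not sums of squares have also been used as witnesses in quantum optics [10].

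This paper answers the question affirmatively for the momentum alone, and determines the lowest possible order. The flux is treated exactly, without the phase-step approximation of Ref.2.

## THE AHARONOV-BOHM EFFECT IN THE MOMENTS

Let us work in $d=2$ or $3$ dimensions, with $\hbar=1$. The kinetic momentum is $\Pi=-i\nabla-eA$, and a flux $\Phi$ enters through $\omega=e^{ie\Phi}$. A normalized wavefunction $\psi$ will be called *field-free* if it is smooth, has compact support, and $B=0$ in a neighborhood of that support. The components of $\Pi$ commute on such functions. For every real polynomial $f$ the number

$$\langle f\rangle=\langle\psi,f(\Pi)\psi\rangle$$

is therefore real, gauge invariant and free of ordering ambiguities.

If $eA=\nabla\Lambda$ around the support, we can write $\psi=e^{i\Lambda}\varphi$, and then

$$\langle f\rangle=\int f(p)\,|\Theta(p)|^2\,dp, \tag{1}$$

with $\Theta$ the Fourier transform of $\varphi$. This covers two separated beams on either side of a solenoid, and also every state if all fluxes are multiples of $h/e$. In these cases $f\ge0$ implies $\langle f\rangle\ge0$. The same implication holds for flux-free mixtures and for classical ensembles. A negative value of $\langle f\rangle$ with $f\geq 0$ is thus a signature of the flux that no phase plate can imitate.

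Two polynomials will serve as explicit tests. With $p_\pm=p_x\pm ip_y$, they are

$$f_2=11|p|^6+75|p|^4-48|p|^2+16-54\,\mathrm{Re}\,p_+^5 \qquad (d=2), \tag{2}$$

$$f_3=(|p|^2-9)^2+60(p_x^2p_y^2+p_y^2p_z^2+p_z^2p_x^2)-216\,p_xp_yp_z \qquad (d=3). \tag{3}$$

The first is a sextic with ten zeros, of the kind discussed in Ref.11. The second is the Lax-Lax quartic [12] in affine coordinates. Both have the following property.

**(P)** The polynomial is nonnegative, has degree $2k\ge2$, and no nonzero polynomial of degree at most $k$ vanishes at all its real zeros.

To check this for $f_2$, put $t=|p|$. Replacing $\mathrm{Re}\,p_+^5$ by $t^5$ gives

$$f_2\ge(t-1)^2(t-2)^2(11t^2+12t+4)\ge0,$$

with equality at the ten points $p_+=e^{2\pi ij/5}$ and $p_+=2e^{2\pi ij/5}$. Under rotation by $2\pi/5$ a cubic splits into five components, spanned by $\{1,|p|^2\}$, $\{p_\pm,p_\pm|p|^2\}$ and $\{p_\pm^2,p_\mp^3\}$. If the cubic vanishes at the ten points, so does each component. Each component contains two different degrees, so its vanishing at $p_+=1$ and $p_+=2$ makes it zero.

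For $f_3$, put $|p|^2=3t^2$ and $\sigma=|p_xp_yp_z|\le t^3$. The inequality $(a+b+c)^2\ge3(ab+bc+ca)$ gives $p_x^2p_y^2+p_y^2p_z^2+p_z^2p_x^2\ge3t\sigma$, and hence

$$f_3\ge9(t^2-3)^2+(180t-216)\sigma .$$

This is nonnegative for $t\ge6/5$. For smaller $t$ it is at least $27(t-1)^2(7t^2+6t+3)\geq 0$. The polynomial vanishes at the six points $\pm3$ on the axes, and at the four points $(\pm1,\pm1,\pm1)$ with product $+1$. A quadratic vanishing at the first six has the form $a(|p|^2-9)+b_1p_yp_z+b_2p_zp_x+b_3p_xp_y$. At the other four it equals $-6a+b\cdot p$. Since these four are not coplanar, $a=0$ and $b=0$.

By a *ring* we mean a thin toroidal magnet when $d=3$, as in Ref.13. When $d=2$ we mean its cross-section, a pair of thin solenoids with fluxes $\Phi$ and $-\Phi$. The results can now be stated.

**Result 1.** *For any magnetic configuration and any field-free state, there is a flux-free pure state with the same moments up to order five if $d=2$, and up to order three if $d=3$.*

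**Result 2.** *Let $\omega\ne1$ and let $f$ have property (P). There are finitely many rings, each with flux $\Phi$, and a field-free state for which $\langle f\rangle<0$. For $d=2$ one ring is enough. In particular, the effect occurs at order six in the plane and at order four in space.*

**Result 3.** *For a single solenoid of any finite cross-section in the plane, with $\omega\ne\pm1$, there are a polynomial $f\ge0$ and a field-free state for which $\langle f\rangle<0$.*

We prove Result 1 first. A nonzero real polynomial $q(\Pi)$ cannot annihilate a field-free state. Indeed, let $q(\Pi)\psi=0$ and $q_j=\partial q/\partial p_j$. The commutator $[q(\Pi),x_j]=-iq_j(\Pi)$ gives

$$\|q_j(\Pi)\psi\|^2=i\langle q_j(\Pi)q(\Pi)\psi,\,x_j\psi\rangle=0 .$$

Repeating this step, we would find that a nonzero constant annihilates $\psi$. Hence $\langle f\rangle>0$ whenever $f$ is a nonzero sum of squares.

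Now consider real polynomials of degree at most five ($d=2$) or three ($d=3$). Let $L_\varphi(f)$ be the right side of (1), with $\varphi$ smooth and compactly supported but not necessarily normalized. These functionals form a convex cone, because two of them are added by placing the wavefunctions far apart. If $f\mapsto\langle f\rangle$ were outside this cone, the separation theorem would give a nonzero $f$ with

$$\langle f\rangle\le0\le L_\varphi(f)\quad\text{for all }\varphi .$$

Wave packets concentrated at a given momentum show that $f\ge0$, so its degree is even. A nonnegative quadratic is a sum of squares. By Hilbert's theorem [14], so is a nonnegative polynomial of degree four in two variables. Thus $\langle f\rangle>0$, a contradiction. The functional is therefore some $L_\varphi$, and taking $f=1$ shows that $\varphi$ is normalized.

## THE LOWEST-ORDER EFFECT FOR SOLENOID PAIRS AND TOROIDS

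To prove Result 2, write $r=(r',z)$, with the $z$ axis chosen so that $p_z^{2k}$ has a coefficient $f_0>0$ in $f$. For (2) and (3) the last coordinate axis will do. Each ring will be the rim of a disc of radius $\varepsilon\le1$ perpendicular to this axis. For $d=2$ the disc is a segment.

Away from the magnets and the discs, $eA=\nabla\Lambda$ with $\Lambda$ single-valued, and $\Lambda$ jumps by $\pm e\Phi$ across each disc. So $\psi=e^{i\Lambda}\varphi$ is field-free up to normalization, for thin enough magnets, if $\varphi$ meets three conditions:

- it has compact support and is smooth off the discs;
- it vanishes near the rims;
- near each disc it equals a smooth function times $g$, where $g=1$ above the disc and $g=\omega$ below it.

The opposite orientation only replaces $\omega$ by $\bar\omega$.

Write $f=\sum_{|\beta|,|\gamma|\le k}G_{\beta\gamma}p^{\beta+\gamma}$ in multi-index notation, with $G$ real and symmetric. Then $\langle\psi,f(\Pi)\psi\rangle=Q(\varphi,\varphi)$, where

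$$Q(\varphi,\varphi')=\sum_{\beta,\gamma} G_{\beta\gamma}\int\overline{(-i\partial)^\beta\varphi}\;(-i\partial)^\gamma\varphi'\,dr \tag{4}$$

and derivatives are taken off the discs. If $\|\varphi\|_k^2=\sum_{|\beta|\le k}\int|\partial^\beta\varphi|^2$, then $|Q(\varphi,\varphi')|\le C\|\varphi\|_k\|\varphi'\|_k$. The constants in the local estimates below do not depend on $\varepsilon$ or on the position of the ring.

*The background wave.* By (P), the vectors $(p^\beta)_{|\beta|\le k}$ taken at the zeros of $f$ span the whole space. A finite superposition of plane waves with momenta $p_j$ among these zeros can therefore have any Taylor polynomial of degree $k$. We choose

$$\Psi(r)=\sum_jc_je^{ip_j\cdot r}=z^k+O(|r|^{k+1}),\qquad f(-i\nabla)\Psi=0. \tag{5}$$

For $f_3$, for example,

$$27\Psi=9(\cos x\cos y\cos z-i\sin x\sin y\sin z)-\cos3x-\cos3y-7\cos3z .$$

Call a point $\tau$ *good* if $|e^{ip_j\cdot\tau}-1|\le\varepsilon^{k+1}$ for all $j$. The origin is good. We center a ring at a good point and measure $r$ from it. The remainder $\rho(r)=\Psi(\tau+r)-z^k$ then obeys

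$$|\partial^\beta\rho|\le C\varepsilon^{k+1-|\beta|}\qquad(|r|\le3\varepsilon,\ |\beta|\le k). \tag{6}$$

*Removing the wave from the disc.* Let $\theta$ be a smooth function supported in $(-3,3)$ and equal to 1 on $[-2,2]$. Put

$$\eta=\theta(|r|/\varepsilon)\left[\rho+z^k\theta(z/\varepsilon^3)\right].$$

Then $\Psi-\eta$ vanishes in a neighborhood of the closed disc. The derivatives up to order $k$ of the first term of $\eta$ are $O(\varepsilon)$, on a volume $O(\varepsilon^d)$. Those of the second term are $O(1)$, on a volume $O(\varepsilon^{d+2})$. Since $\eta$ is smooth, we may also integrate by parts and use (5). Thus

$$\|\eta\|_k^2\le C\varepsilon^{d+2},\qquad Q(\Psi,\eta)=0. \tag{7}$$

*A second wave through the disc.* Take a smooth function $b$ supported inside the unit ball, with $\int\partial_z^{k-1}b(r',0)\,dr'=1$. Put $\xi=g\,\varepsilon^kb(r/\varepsilon)$, so that $\|\xi\|_k^2\le C\varepsilon^d$.

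By (6), we may replace $\Psi$ by $z^k$ in $Q(\Psi,\xi)$, with an error $O(\varepsilon^{d+1})$. With the same error we may keep only the terms in which $\partial^\beta=\partial_z^k$ and $|\gamma|=k$. Among these, any term whose $\gamma$ contains a derivative along the disc integrates to zero. The remaining one has the coefficient $f_0$ and is given by the jump of $\partial_z^{k-1}\xi$ across the disc:

$$Q(\Psi,\xi)=k!f_0\int\partial_z^k\xi\,dr+O(\varepsilon^{d+1})=k!f_0(\omega-1)\varepsilon^d+O(\varepsilon^{d+1}). \tag{8}$$

This is the only place where the flux contributes at leading order.

*The total wavefunction.* Take good points more than $6\varepsilon$ apart, and a smooth, compactly supported envelope $\chi$ that equals 1 within $3\varepsilon$ of each of them. The function

$$\varphi=\chi\Psi+\sum_{\rm rings}(t\xi-\eta)$$

meets the three conditions above. For $|t|\le1$, Eqs. (7) and (8) show that each ring adds to $Q(\chi\Psi,\chi\Psi)$ at most

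$$2k!f_0\,\mathrm{Re}[t(\omega-1)]\,\varepsilon^d+C_1|t|^2\varepsilon^d+C_2\varepsilon^{d+1}.$$

Choose $t=-\lambda(\bar\omega-1)$, with $0<\lambda\le1/2$ and $C_1\lambda\le k!f_0$. The bound is then at most $-\lambda k!f_0|\omega-1|^2\varepsilon^d+C_2\varepsilon^{d+1}$. We fix $\varepsilon$ so small that this is a negative number $-\kappa$. With $n$ rings,

$$Q(\varphi,\varphi)\le Q(\chi\Psi,\chi\Psi)-n\kappa. \tag{9}$$

*The envelope.* Each $p_j$ is a minimum of $f$, so $f(p_j+p)\le C(|p|^2+|p|^{2k})$. Plancherel's theorem gives

$$Q(\chi\Psi,\chi\Psi)\le C\sum_{1\le|\beta|\le k}\int|\partial^\beta\chi|^2dr. \tag{10}$$

For $d=2$ take one ring at the origin and $\chi=N^{-1}\sum_{l=1}^N\theta(|r|/2^l)$. The gradients of the summands have disjoint supports, and each summand contributes $O(N^{-2})$ to (10). So (10) is $O(1/N)$, and (9) is negative for large $N$.

For $d=3$ take $\chi=\theta(|r|/R)$, for which (10) is $O(R)$. By the almost periodicity of finitely many exponentials [15], every ball of some fixed radius contains a good point. (For $f_3$ one can simply use the periods of $\Psi$.) We can thus place $n\ge cR^3$ rings in $|r|\le R$, with $c>0$, and (9) is negative for large $R$. This proves Result 2.

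A dilation preserves the fluxes, so the rings can be given any radius by changing the unit of momentum in $f$. One toroid already suffices in space at order six. To see this, put the planar solution in the $xz$ plane and multiply it by a sufficiently narrow function of $y$.

## THE EFFECT OF A SINGLE SOLENOID

Result 3 requires a different construction. We first find a negative expectation value for a nonnegative trigonometric polynomial, using many beams on a lattice. We then convert it into one for an ordinary polynomial.

Choose the unit of length so that the solenoid lies in $|r|<0.03$. Let $v_1,v_2,v_3$ be unit vectors at $120^\circ$, let $v_0=0$, and put

$$F(p)=\Big|\sum_{j=0}^3e^{ip\cdot v_j}\Big|^2 .$$

On the triangular lattice generated by the $v_j$, consider finitely supported amplitudes $c(x)$ with $c(0)=0$. Let $U(x,x')=\exp(-ie\int_x^{x'}A\cdot dr)$, taken along the straight segment. The lattice version of $\langle F\rangle$ is

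$$S(c)=\sum_x\sum_{i,j=0}^3\overline{c(x+v_i)}\,U(x+v_i,x+v_j)\,c(x+v_j). \tag{11}$$

A triangle $x,\,x+v_i,\,x+v_j$ contains no other lattice site, so it encloses no flux if its vertices are nonzero. Therefore

$$S(c)=\sum_{x\ne0}|(Mc)(x)|^2+\sum_{i,j=1}^3\overline{c(v_i)}\,U(v_i,v_j)\,c(v_j),$$

where $(Mc)(x)=\sum_{j=0}^3U(x,x+v_j)c(x+v_j)$. The triangle $v_1v_2v_3$ does enclose the flux. The Hermitian $3\times3$ matrix $U(v_i,v_j)$ has determinant $2(\mathrm{Re}\,\omega-1)<0$, so it has a negative eigenvalue.

To obtain $S(c)<0$, it is enough that the pairs $\big(Mc,\,(c(v_j))_{j=1}^3\big)$ be dense in $\ell^2\oplus\mathbb C^3$. If they were not, a vector orthogonal to them would give a nonzero square-summable $u$, with $u(0)=0$, such that

$$\sum_{j=0}^3U(x,x-v_j)\,u(x-v_j)=0\qquad(x\ne0,v_1,v_2,v_3). \tag{12}$$

*Eq. (12) has no such solution if $\omega\neq-1$.* The steps $v_j$ are those of the Kreweras walk, whose winding around a site was counted in Ref.16; the following argument is self-contained.

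Label the sites by $x=mv_1+nv_2$ and put $u_n(\zeta)=\sum_mu(m,n)\zeta^m$ for $|\zeta|=1$. Gauge away $A$ separately in $n\ge0$ and in $n\le0$. Denote the row $n=0$ by $X(\zeta)$ in the upper gauge and by $Y(\zeta)$ in the lower one. Up to replacing $\omega$ by $\bar\omega$, their coefficients obey $X_m=Y_m$ for $m<0$ and $X_m=\omega Y_m$ for $m>0$. Redefine $X_0$ and $Y_0$ so that the equation also holds at $v_2$ and $v_3$, respectively. Then

$$u_{n+1}+\zeta(1+\zeta)u_n+\zeta u_{n-1}=0\qquad(n\ne0).$$

Put $\zeta=e^{2i\vartheta}$, with $0<\vartheta<\pi$. The characteristic roots are $e^{i\vartheta}W$, where

$$W+1/W=-2e^{2i\vartheta}\cos\vartheta,\qquad \mathrm{Im}(W+1/W)=-4\sin\vartheta\cos^2\vartheta .$$

The solution with $\mathrm{Im}\,W>0$ is continuous in $\vartheta$. It has $|W|<1$ except at $\zeta=-1$, where $1-|W|=O(|1+\zeta|^2)$. The corresponding root is

$$\mu=\tfrac12[s-\zeta(1+\zeta)],\qquad s^2=\zeta(\zeta-1)\Delta,\qquad\Delta=\zeta^2+3\zeta+4 .$$

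The zeros of $\Delta$ have modulus 2. By the continuity just noted, $s$ is the boundary value of a bounded holomorphic function on the annulus $1<|\zeta|<2$.

Square summability forces $u_n=\mu^nX$ and $u_{-n}=(\mu/\zeta)^nY$ for $n>0$, with

$$\oint\frac{|X|^2+|Y|^2}{1-|\mu|^2}\,|d\zeta|<\infty. \tag{13}$$

On the row $n=0$, Eq. (12) then says that

- $(1+\zeta)(X-Y)+s(X+Y)/\zeta$ contains no powers $\zeta^m$ with $m\le-1$;
- $(1+\zeta)(X-\omega Y)+s(X+\omega Y)/\zeta$ contains none with $m\ge2$.

Consequently the four functions

$$H_1=X-Y,\quad H_2=s(X+Y),\quad K_1=X-\omega Y,\quad K_2=s(X+\omega Y)$$

contain only powers $m\ge0$, $m\ge1$, $m\le0$ and $m\le2$, respectively. So $H_1,H_2$ are holomorphic inside the unit circle and $K_1,K_2$ outside it, all with $L^2$ boundary values.

Solving for $X,Y$ in terms of $K_1,K_2$ extends $X$ and $Y$ to the annulus. There $s(X+Y)$ and $s^2(X-Y)$ have the same $L^2$ boundary values as $H_2$ and $s^2H_1$. Hence $H_2$ and $s^2H_1$ continue holomorphically to $|\zeta|<2$. Since $H_1$ and $H_2/s$ are square integrable on the circle, $H_1$ has no pole at $\zeta=1$, and $H_2(1)=0$. By (13), both $H_1$ and $H_2$ vanish at $\zeta=-1$.

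For $|\zeta|<2$ define

$$V=\left|\frac{\Delta H_1^2}{(1+\zeta)^2}\right|+\left|\frac{H_2^2}{\zeta(\zeta-1)(1+\zeta)^2}\right|. \tag{14}$$

For $|\zeta|>1$ use the same formula with $K_1,K_2$ in place of $H_1,H_2$. On the annulus both definitions equal $2|\Delta|(|X|^2+|Y|^2)/|1+\zeta|^2$, because $|\omega|=1$. All four functions inside the moduli are holomorphic in their domains, the last two also at infinity.

Thus $V$ is subharmonic on the whole Riemann sphere, and so it is constant. Each of the four functions is then constant, since $\nabla^2|h|=|h'|^2/|h|$ wherever a holomorphic $h$ is nonzero. The one containing $H_2$ vanishes at $\zeta=0$, and the one containing $K_1$ vanishes at the zeros of $\Delta$. Hence $H_2=K_1=0$, that is, $X=-Y$ and $X=\omega Y$. For $\omega\ne-1$ this gives $u=0$.

We can therefore fix a finitely supported $c$ with $S(c)<0$.

*From $F$ to a polynomial.* This step works because the displacements in $F$ have length at most $\sqrt3$, less than twice the distance from any occupied site to the origin. For an integer $N$ put $\Omega=1.05N$ and $\Omega'=1.1N$. Let $w(t)=1$ for $|t|\le1$, and $w(t)=|t|+\sqrt{t^2-1}$ otherwise. The Chebyshev polynomials satisfy $|T_n|\le w^n$ on the real line, and $T_n(t)\ge w(t)^n/2$ for $t\ge1$.

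We have $F=4+2\sum_a\cos(a\cdot p)$, with six vectors of length $|a|\le\sqrt3$. Write each cosine as $\cos(\nu y)$, with $\nu=\sqrt3\,\Omega'<1.91N$ and $|y|\le|p|/\Omega'$. Its Chebyshev coefficients are bounded by $2e^{\nu\sinh\delta-n\delta}$ for every $\delta\ge0$. Truncate these series at degree $2N$ to obtain a polynomial $F_N^0$. The choices $\delta=0.1$ and $\delta=0$ give, respectively,

$$|F_N^0-F|\le\epsilon_N\to0\quad(|p|\le\Omega'),\qquad|F_N^0-F|\le CN\,w(|p|/\Omega')^{2N}\quad(|p|\ge\Omega').$$

Now define

$$F_N=F_N^0+\epsilon_N+4CN(|p|/\Omega')^2\,T_N(|p|/\Omega')^2 .$$

This is a polynomial in $p$, since $T_N^2$ is even. It satisfies

$$0\le F_N-F\le2\epsilon_N+C'N^{-1}|p|^2\,w(|p|/\Omega')^{2N}, \tag{15}$$

and in particular $F_N\ge0$.

*The beams.* Let $\Theta$ be the Fourier transform of a smooth normalized packet supported in $|r|<0.01$. For an occupied site $x$, let $p_\parallel$ and $p_\perp$ be the components of $p$ along and across $x$. Define $\varphi_x$ through its Fourier transform $m_x\Theta e^{-ip\cdot x}$, where

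$$m_x=e^{iNp_\parallel/\Omega}\,J(p_\parallel/\Omega)^N\quad\text{for }|p_\perp|\le0.3N,\qquad J(t)=\sqrt{1-t^2}-it,$$

and $m_x=0$ for larger $|p_\perp|$. The function $J$ is bounded and holomorphic in $\mathrm{Im}\,t<0$, and its boundary values satisfy $|J|=1/w$. The filter $m_x$ has three properties.

1. By the Paley-Wiener theorem it extends the support of the packet backwards along $x$ by at most $N/\Omega<0.953$. So $\varphi_x$ is supported in the field-free half-plane $E_x=\{r\cdot x/|x|>0.03\}$.
2. It obeys $|m_x|\le1$, and $m_x\to1$ pointwise as $N\to\infty$, because $J=e^{-i\arcsin t}$ on $[-1,1]$.
3. It obeys $|m_x|^2w(|p|/\Omega')^{2N}\le1$. Indeed, $p_\perp^2\le\Omega'^2-\Omega^2$ on its support, so $|p|/\Omega'\le\max(1,|p_\parallel|/\Omega)$ there.

The third property and (15) give $\int(F_N-F)|m_x\Theta|^2dp\to0$. By the Cauchy-Schwarz inequality and the second property,

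$$\int F_N\,\overline{m_x}\,m_{x'}|\Theta|^2e^{ip\cdot(x-x')}dp\;\longrightarrow\;\#\{(i,j):v_j-v_i=x'-x\}. \tag{16}$$

Finally, put $\psi=\sum_xc(x)e^{i\Lambda_x}\varphi_x$, with $\Lambda_x(r)=e\int_x^rA\cdot dr$ taken inside $E_x$. The set $E_x\cap E_{x'}$ is convex, so $\Lambda_{x'}-\Lambda_x$ is constant on it. The $(x,x')$ term of $\langle\psi,F_N(\Pi)\psi\rangle$ is therefore the integral in (16) times $\overline{c(x)}c(x')e^{i(\Lambda_{x'}-\Lambda_x)}$. (If the half-planes are disjoint, the integral vanishes.)

When the limit in (16) is nonzero, $|x-x'|\le\sqrt3$, and the midpoint of $x$ and $x'$ lies in both half-planes. Evaluating the phase at that point gives $U(x,x')$. Hence

$$\langle\psi,F_N(\Pi)\psi\rangle\to S(c)<0 .$$

Fix $N$ so large that the left side is negative. All derivatives of the $\varphi_x$ are square integrable, so a sufficiently wide smooth cutoff makes the state compactly supported without changing this sign. This proves Result 3.

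## PROPOSED MEASUREMENT OF THE EFFECT

The effect cannot appear in a single record of the momentum vector, such as the focal-plane image proposed in Ref.2, because any such record is a probability distribution. It appears when different components are measured in separate runs.

Each component $n\cdot\Pi$ is a self-adjoint observable with an ordinary gauge-invariant distribution. It could in principle be measured by suddenly confining the motion to channels parallel to $n$, which conserves $n\cdot\Pi$, and then recording the time of flight.

For the planar test five directions suffice. If $n_j$ makes the angle $2\pi j/5$ with the $x$ axis, summing the powers of $n_j\cdot p$ over $j$ gives

$$f_2(p)=\sum_{j=0}^4h(n_j\cdot p),\qquad h(t)=\tfrac{176}{25}t^6-\tfrac{864}{5}t^5+40t^4-\tfrac{96}{5}t^2+\tfrac{16}{5}.$$

One records the five spectra on identically prepared electrons, averages $h$ over each, and adds the averages. Without flux the sum is nonnegative for every source and every phase plate. With a pair of solenoids and the state constructed above, it is negative. This is a test in principle: the violation has not been optimized, and no claim is made that it is within reach of present instruments.

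## CONCLUSIONS

An inaccessible flux can do more in momentum space than displace fringes. It can make finitely many moments of the kinetic momentum incompatible with every probability distribution. The first order at which this occurs is six in the plane and four in space, for every flux that is not a multiple of $h/e$. These are exactly the degrees at which nonnegative polynomials cease to be sums of squares.

For one solenoid the effect has been established at a finite but unspecified order, provided the flux is not a multiple of $h/2e$. The lowest order in that geometry, and the case of one solenoid carrying half a flux quantum, are not settled here.
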